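# Almost-sure reachability in register protocols is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyer, Markey, Randour, Sangnier and Stan studied networks of identical finite-state processes that share one non-atomic register under a stochastic scheduler. They proved that the answer to almost-sure reachability is the same for all network sizes beyond a cut-off. They placed the problem of finding this answer between PSPACE and EXPSPACE. We prove that it is EXPSPACE-complete, and that the largest cut-offs of either sign are $2^{2^{\Theta(n)}}$. The same holds for reconfigurable broadcast networks. This refutes a published PSPACE upper bound and a published exponential bound on cut-offs. More generally, we characterise the families of sets of network sizes on which polynomial-time constructible protocols can fail. We also obtain EXPSPACE-completeness for almost-sure liveness and synchronisation.

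## 1. The problem and the results

### 1.1 The model

A *protocol* $P$ has a finite set $Q$ of states, a finite set $D$ of values, an initial state $q_0$, an initial value $d_0$ and a target state $q_f$. Its transitions are writes $p\xrightarrow{W(a)}q$ and reads $p\xrightarrow{R(a)}q$, with $a\in D$. It is run by $N\ge1$ processes, all starting in $q_0$. There are two standard semantics.

* **Register semantics** [1]. A configuration is a pair $(\mu,d)\in\mathbb N^Q\times D$, and initially $d=d_0$. In a step, one process takes a transition. A write $W(a)$ sets $d$ to $a$. A read $R(a)$ requires $d=a$.
* **Broadcast semantics** (reconfigurable broadcast networks, see [2]). A configuration is a multiset $\mu\in\mathbb N^Q$. In a step, one process takes a transition $W(a)$, and each of an arbitrary set of other processes takes a transition $R(a)$.

A broadcast step can be performed as a write followed by reads. So **every broadcast run is a register run**, whatever the register holds at its start.

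The scheduler gives each successor of a configuration a fixed positive probability. A configuration without successors repeats forever. For each $N$ this defines a finite Markov chain. The syntactic conditions imposed in [1] can be met by adding read self-loops, which affects none of our statements. Put

$$\mathrm{Fail}(P)=\{N\ge1:\ \text{with $N$ processes, the probability that some process visits $q_f$ is less than }1\}.$$

A number $N_0$ is a *positive cut-off* if $\mathrm{Fail}(P)$ contains no $N\ge N_0$. It is a *negative cut-off* if $\mathrm{Fail}(P)$ contains every $N\ge N_0$. The least cut-off is called *tight*.

Call a configuration a *trap* if no configuration with a process in $q_f$ is reachable from it. If no process can leave $q_f$, then $N\in\mathrm{Fail}(P)$ exactly when a trap is reachable with $N$ processes.

### 1.2 What was known

Bouyer et al. [1] proved the following for the register semantics.

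* A cut-off always exists, and the tight cut-off is at most doubly exponential.
* Deciding its sign is PSPACE-hard and in EXPSPACE.
* Tight negative cut-offs can be exponential, and tight positive cut-offs can be linear.

They asked for the exact complexity, whether positive cut-offs can be exponential, and whether the theory extends to liveness and to reachability by all processes.

Balasubramanian and Weil-Kennedy [2] transferred the existence of cut-offs and the EXPSPACE upper bound to the broadcast semantics. Balasubramanian, Guillou and Weil-Kennedy [3] then stated that the problem is PSPACE-complete in both models, and that cut-offs of broadcast networks are at most exponential. Their erratum [4] reports a mistake, found by Waldburger, in the proof of the theorem on which these claims rest. To my knowledge, the gaps left by [1] have remained open.

### 1.3 New results

Theorems 1–3 hold in both semantics.

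**Theorem 1.** Deciding whether the cut-off of a protocol is positive is EXPSPACE-complete. So is deciding whether $\mathrm{Fail}(P)=\emptyset$.

**Theorem 2.** For every $k$ there are a number $N_k>2^{2^k}$ and two protocols with $O(k+1)$ states and values whose failure sets are $\{N_k\}$ and $[N_k,\infty)$. Among protocols with at most $n$ states and $n$ values, the largest tight positive cut-off and the largest tight negative cut-off are both $2^{2^{\Theta(n)}}$.

Thus a small protocol can be correct for every network size except one, and that size can be doubly exponential. Since PSPACE $\ne$ EXPSPACE, both of the above claims of [3] are false.

The next theorem says that, apart from polynomially small networks, failure sets obey only two restrictions: the doubly exponential cut-off, and the space needed to store a configuration.

**Theorem 3.** Let $(F_w)_{w\in\{0,1\}^*}$ be a family of sets of positive integers. The following are equivalent.

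* **(a)** There are a polynomial $g$ and a polynomial-time map $w\mapsto P_w$ such that $\mathrm{Fail}(P_w)$ and $F_w$ agree on all $N\ge g(|w|)$.
* **(b)** There is a polynomial $g$ such that:
  1. $F_w$ contains either all or none of the numbers $N\ge 2^{2^{g(|w|)}}$;
  2. some nondeterministic Turing machine, given $w$ and $N\ge g(|w|)$, works in space $g(|w|)\log(N+1)$ and accepts exactly when $N\in F_w$.

For example, take a protocol with *atomic* read-write transitions and a number $k$ in unary. Its failure set, truncated at $2^{2^k}$, satisfies (b). So one can build in polynomial time a non-atomic protocol that fails on exactly the same sizes, from a polynomial threshold up to $2^{2^k}$.

Finally we consider other objectives. A *limit objective* is a Boolean combination of statements "$\varphi$ holds infinitely often". Here $\varphi$ is a Boolean combination of constraints $\mu(q)\ge\theta$, with $\theta$ written in binary. Repeated reachability and convergence to a consensus are examples. The *synchronisation* objective asks that at some moment all processes are in $q_f$. Cut-offs are defined as before.

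**Theorem 4.** For almost-sure limit objectives in both semantics, and for almost-sure synchronisation in the register semantics, there is always a cut-off of at most doubly exponential size. Deciding its sign is EXPSPACE-complete.

The question in [1] of deciding whether an atomic protocol has a cut-off is not treated here.

### 1.4 The idea

The obstacle to lower bounds is the *copycat property*: whenever one process takes a transition, all processes in the same state may follow it. So there is no direct way to add exactly one to a counter represented by a number of processes.

We overcome this with an airlock. Suppose a group has exactly $b$ members. Let an uncontrolled number of them enter an intermediate state. Then check that at least one is inside and at least $b-1$ are outside. Both checks are lower bounds, which can be verified by counting distinct writers. Together they show that exactly one process moved.

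Counting to $b-1$ uses smaller groups, by repeated squaring as in Lipton's construction [5]. The group sizes are enforced by the almost-sure objective itself. If the first group of the wrong size is too small, the computation cannot finish. If it is too large, this can always be detected, so the target stays reachable.

Using the target to punish surplus processes goes back to [1]. Checking sizes level by level, with restarts, follows Czerner's construction for population protocols [6]. In both [5] and [6], moving exactly one token is a primitive operation, whereas here it has to be built.

## 2. Crowd programs

We first introduce a sequential language and compile it into protocols.

A *crowd program* has a finite set of *crowds*. Each crowd has a finite set of *positions* that includes $0$. A *population* $s$ gives each crowd $c$ a number $s(c)\ge0$ of members, and $|s|=\sum_c s(c)$. A *store* for $s$ gives each member a position and a mark, either *fresh* or *spent*.

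The code is a finite directed graph with distinguished vertices $\mathsf{start}$, $\mathsf{ok}$ and $\mathsf{alarm}$. Each edge carries one of the following instructions, where $S$ is a set of positions of $c$.

| Instruction | Effect |
|---|---|
| `skip` | None. |
| `move(c,S,q)` | An arbitrary subset of the members of $c$ with position in $S$ move to position $q$. |
| `refresh(c)` | An arbitrary subset of the members of $c$ become fresh. |
| `poll(c,S)` | One fresh member of $c$ with position in $S$ becomes spent. The instruction blocks if there is none. |

The subsets may be empty. Between instructions, any member may also become spent *spontaneously*. The population never changes.

A vertex is *reachable from a store* if some execution that begins at $\mathsf{start}$ with that store visits it. The size of a program is its total number of vertices, edges and positions.

A program *certifies* a set $G$ of populations if the following hold.

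* **(C1)** If $s\in G$, then $\mathsf{ok}$ is reachable from every store for $s$, and $\mathsf{alarm}$ is reachable from none.
* **(C2)** If $s\notin G$ and $\mathsf{ok}$ is reachable from some store for $s$, then $\mathsf{alarm}$ is reachable from every store for $s$.

In that case we say that the program *realises* the set $\{1+|s|:s\in G\}$.

**Proposition 5.** Let programs $\Pi_1,\dots,\Pi_J$ realise $E_1,\dots,E_J$. One can build in polynomial time a protocol $P$ such that, in both semantics,
$$\mathrm{Fail}(P)=E_1\cup\dots\cup E_J.$$
Its numbers of states and values are linear in the total size of the programs. No process can leave $q_f$, and once one process is there, almost surely all processes get there.

**Proof.** Take the programs to be disjoint. The values are $\bot$ (the initial value), $\top$, $\mathit{ping}$, a value $\mathit{join}_j$ for each program, a value $\mathit{tick}(c,p)$ for each position $p$ of each crowd $c$, and a value $e$ for each edge $e$.

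Besides $q_0$ and $q_f$, there are *member states* $(c,p,\mathit{mark})$ and *leader states* $(v,\beta)$, $(e,\beta)$ and $(h_j,\beta)$. Here $v$ is a vertex, $e$ is an edge, $h_j$ is a new symbol for each program, and $\beta\in\{0,1\}$ is a flag. The transitions are as follows.

**(T1) Joining.** There is a transition $q_0\xrightarrow{W(\mathit{join}_j)}(h_j,0)$. For each crowd $c$ of $\Pi_j$ there is a transition $q_0\xrightarrow{R(\mathit{join}_j)}(c,0,\text{fresh})$.

**(T2) Members.** There is a transition $(c,p,\text{fresh})\xrightarrow{W(\mathit{tick}(c,p))}(c,p,\text{spent})$. If edge $e$ carries `move(c,S,q)`, a member of $c$ with position in $S$ can read $e$ and move to $q$, keeping its mark. If $e$ carries `refresh(c)`, a member of $c$ can read $e$ and become fresh.

**(T3) Instructions.** Let $e$ go from $u$ to $v$. If $e$ carries `poll(c,S)`, there is a transition $(u,\beta)\xrightarrow{R(\mathit{tick}(c,p))}(e,\beta)$ for each $p\in S$. Otherwise there is a transition $(u,\beta)\xrightarrow{W(e)}(e,\beta)$. In both cases there is a transition $(e,\beta)\xrightarrow{W(\bot)}(v,\beta)$.

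**(T4) Restarts.** For each vertex $v$ of $\Pi_j$ there are transitions
$$(v,\beta)\xrightarrow{W(\mathit{ping})}(h_j,\beta)\xrightarrow{W(\bot)}(\mathsf{start}_j,\beta).$$
There is also a transition $(\mathsf{ok}_j,0)\xrightarrow{W(\bot)}(\mathsf{start}_j,1)$.

**(T5) Target.** A process can enter $q_f$ in three ways:

* by writing $\bot$ from $q_0$, from $(\mathsf{start}_j,0)$ or from $(\mathsf{alarm}_j,\beta)$;
* by reading $\mathit{ping}$ from $(\mathsf{start}_j,\beta)$;
* by reading $\top$ from any state.

Finally, there is a loop $q_f\xrightarrow{W(\top)}q_f$.

The last sentence of the proposition follows from (T5). Note that leaders remain leaders, and members remain in their crowd, unless they enter $q_f$. We use two simulation facts.

*Fact A. A leader and the members can mimic any program execution by a broadcast run. Moreover, a leader can return to its start vertex from any leader state, keeping its flag and moving no other process.*

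For a move or a refresh, the chosen subset receives $e$. For a poll, the leader receives the tick of the chosen member. All other broadcasts have no receivers. The second statement uses (T4), after finishing the current edge if necessary.

*Fact B. Consider part of a register run in which there is one leader, all other processes are members of its program, and nobody enters $q_f$. Suppose the leader has just entered its start vertex and then uses only (T3). Then the vertices it visits are those of a program execution.*

The leader writes $\bot$ whenever it enters a vertex, and members write only ticks. Consider the period between entering a vertex $u$ and entering the next vertex along an edge $e$.

If $e$ is not a poll, members can read only between the leader's write of $e$ and the next write by any process. These reads perform the instruction on some subset of members. All ticks count as spontaneous spending before or after the instruction.

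If $e$ is a poll, no member can read during the period. The tick that the leader reads was written during the period, because the register held $\bot$ at its beginning. Its writer went from fresh to spent at a position in $S$. This is the poll, and all other ticks count as spontaneous spending. This proves Fact B.

Let $\Pi_j$ certify $G_j$.

*Every $N\in E_j$ fails.* Let $N=1+|s|$ with $s\in G_j$. One process broadcasts $\mathit{join}_j$, and the others receive it and form the population $s$. By (C1) and Fact A, the leader can reach $(\mathsf{ok}_j,0)$ and then $(\mathsf{start}_j,1)$. This is a broadcast run.

We show that no register run continues from there to $q_f$. Consider the first step entering $q_f$. No process is in $q_0$, the flag is $1$, and $\top$ has not been written. The only leader cannot read $\mathit{ping}$ at a vertex, since its own last write was $\bot$ and only leaders write $\mathit{ping}$. So the leader is at $\mathsf{alarm}_j$. Fact B, applied from its last use of (T4), contradicts (C1). Thus a trap is reachable in both semantics.

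*Every failing $N$ lies in some $E_j$.* In either semantics, failure gives a configuration $\gamma$ that is reached by a register run and from which no broadcast run reaches $q_f$.

No process of $\gamma$ is in $q_f$ or $q_0$. The first process to leave $q_0$ did so by a write, so $\gamma$ contains a leader. If it contained two, both could return to their start vertices, and one could receive the other's $\mathit{ping}$. So there is exactly one leader.

Hence the run contains exactly one write of a value $\mathit{join}_j$, and all other processes read it before it was overwritten. They form a population $s$ of $\Pi_j$, with $N=1+|s|$.

The leader's flag in $\gamma$ is $1$, since otherwise it could restart and enter $q_f$. So it has visited $\mathsf{ok}_j$. By Fact B, $\mathsf{ok}_j$ is reachable from some store for $s$. If $s\notin G_j$, then by (C2) and Fact A the leader could restart from $\gamma$, reach $\mathsf{alarm}_j$ and enter $q_f$. Therefore $s\in G_j$. ∎

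## 3. Exact counters of doubly exponential range

Define $b_0=2$ and $b_{i+1}=b_i^2+1$. By induction,
$$2^{2^i}\le b_i<2^{2^{i+1}}.$$

Fix $k\ge0$ and $m\ge3$. We use the following *regular crowds*, in this order:
$$x_0,y_0,r_1,\quad x_1,y_1,r_2,\quad\dots,\quad x_{k-1},y_{k-1},r_k,\quad t_1,t_2,t_3,\quad z_1,\dots,z_m .$$

The crowds $x_i,y_i$ are *counters of level $i$*. The crowds $t_j,z_j$ are counters of level $k$. A counter of level $i$ has positions $0,1,*$ and *nominal size* $b_i$. If none of its members is at $*$, its *value* is the number of members at position $1$.

The crowd $r_i$ has nominal size $1$ and stores a return address. Its positions are $0$ and the call sites of level $i$, defined below.

Let $U_0=\emptyset$ and $U_i=U_{i-1}\cup\{x_{i-1},y_{i-1},r_i\}$. These crowds serve as scratch space for operations of level $i$.

For a counter $c$ of level $i$, define the following macros. In the second line, $j\in\{0,1,2\}$.

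```
some(c,S)          = refresh(c); poll(c,S)
test(c,S,b_i-1+j)  = refresh(c); Rep_i(c,S); j copies of poll(c,S)
zero(c)            = test(c,{0},b_i)
clear(c)           = move(c,{1,*},0); zero(c)

shift(c,p,q)       = move(c,{p},*);
                     some(c,{*}); test(c,{0,1},b_i-1);
                     move(c,{*},q); test(c,{0,1},b_i)

inc(c)             = shift(c,0,1)
dec(c)             = shift(c,1,0)

for c do A         = clear(c);
                     repeat any number of times { inc(c); A };
                     test(c,{1},b_i)
```

The purpose of `Rep_i(c,S)` is to execute `poll(c,S)` exactly $b_i-1$ times. We let `Rep_0(c,S)` be `poll(c,S)`.

For $i\ge1$, each occurrence $\sigma$ of `Rep_i` in the code is a *call site of level $i$*, with its own arguments $(c_\sigma,S_\sigma)$. It stands for the following code, where `all` denotes the set of all positions.

```
move(r_i,all,σ); some(r_i,{σ}); goto Body_i
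```

All these sites share one copy of the body below, in which $\tau$ ranges over the call sites of level $i$.

```
Body_i:  for x_{i-1} do
           for y_{i-1} do
             { choose τ; some(r_i,{τ}); poll(c_τ,S_τ) };
         choose τ; some(r_i,{τ}); goto the vertex following site τ
```

Choices, loops and jumps are implemented by `skip` edges. Each body contains a bounded number of call sites, all of level $i-1$. Its size is linear in the number of call sites of level $i$. So a main program written with $L$ instructions and macros yields a crowd program of size $O(L+k+m)$.

**Lemma 6.** Suppose all crowds of $U_i$ have nominal size. Let $c$ be a counter of level $i$. The following hold from every store.

* **(a)** A call `Rep_i(c,S)` can leave the subroutine code only by returning to its own site. If it returns, the instructions it has applied to crowds outside $U_i$ are exactly $b_i-1$ copies of `poll(c,S)`. It can return whenever $c$ has at least $b_i-1$ fresh members with position in $S$.
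* **(b)** Whatever the size of $c$, `test(c,S,n)` can be completed if and only if at least $n$ members of $c$ have position in $S$. It changes no position outside $U_i$.
* **(c)** Suppose $c$ also has nominal size. Then `clear(c)` can be completed, and every completion gives $c$ the value $0$. If $c$ has value $v$, then `inc(c)`, `dec(c)` and `zero(c)` can be completed exactly when $v<b_i$, $v>0$ and $v=0$, respectively. Every completion gives $c$ the value $v+1$, $v-1$ and $0$, respectively.

The macros in (b) and (c) apply no instruction outside $U_i\cup\{c\}$. All executions asserted to exist can be chosen without spontaneous spending.

**Proof.** We use induction on $i$. Part (a) is immediate for $i=0$.

*From (a) to (b).* After the refresh, the only instructions applied to $c$ are $n$ polls. During this time no member of $c$ moves or becomes fresh. So a completed test has polled $n$ distinct members with position in $S$. Conversely, if there are $n$ such members, refresh all of them and apply (a).

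*From (b) to (c).* Since $c$ has exactly $b_i$ members, `zero(c)` can be completed exactly when all of them are at $0$. This settles `zero` and `clear`.

Consider `shift(c,p,q)`, started with no member at $*$. Suppose its first instruction moves $a$ members. The check `some` can be passed exactly when $a\ge1$. The first `test` can be passed exactly when $b_i-a\ge b_i-1$. So $a=1$. The last `test` can be passed exactly when that member has moved on to $q$. Thus every completion moves exactly one member from $p$ to $q$, and a completion exists whenever $p$ is occupied.

It follows that if `A` applies no instruction to $c$, then a completed loop `for c do A` runs `A` exactly $b_i$ times. Moreover, the loop's own instructions can always be completed with this number of rounds.

*From level $i-1$ to (a) at level $i$.* When a call from site $\sigma$ enters the body, the unique member of $r_i$ is at $\sigma$. By induction, all nested calls that return do so to their own sites, and the loop instructions touch only $U_{i-1}\cup\{x_{i-1},y_{i-1}\}$.

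So the member of $r_i$ stays at $\sigma$, and each check `some(r_i,{τ})` can be passed exactly when $\tau=\sigma$. The two loops therefore execute `poll(c_σ,S_σ)` exactly $b_{i-1}^2=b_i-1$ times, and the final jump returns to $\sigma$. If enough members are fresh, all these steps can be carried out without spontaneous spending. ∎

## 4. Realising sets of network sizes

A *counter machine* $M$ has a nondeterministic finite control and $m\ge3$ counters, with increments, decrements and zero tests. A decrement blocks at $0$. The size $|M|$ counts its states, transitions and counters.

We say that $M$ *$B$-accepts* $a=(a_1,a_2,a_3)\in[0,B]^3$ if it has an accepting run from counter values $(a_1,a_2,a_3,0,\dots,0)$ in which no counter exceeds $B$.

For $B=b_k$, put
$$\mathrm{val}(a)=a_1+Ba_2+B^2a_3,\qquad T(k,m)=1+k+2\sum_{i<k}b_i+(m+6)B .$$
Since $1+k\le B$ and $\sum_{i<k}b_i\le B$, we have
$$(m+6)B<T(k,m)\le(m+9)B. \tag{1}$$

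**Proposition 7.** Given $M$ and $k$, one can build, in time polynomial in $|M|+k$, a crowd program of size $O(|M|+k)$ that realises
$$E=\{T(k,m)+\mathrm{val}(a):\ M\text{ $b_k$-accepts }a\}.$$
The same is true of the set $\{N:\ N\ge N'\text{ for some }N'\in E\}$.

**Proof.** Let $B=b_k$. We use the regular crowds of Section 3 and four *free crowds* $X,Y_1,Y_2,Y_3$. Each free crowd has a single position, which we omit from the notation. The program has three phases.

**Phase 1.** Treat the regular crowds in order. For a crowd $c$ of nominal size $\nu$, execute

```
test(c,all,ν);
either continue, or { test(c,all,ν+1); goto alarm }
```

For $c=r_i$, these two tests mean a refresh followed by one or two polls, respectively.

**Phase 2.** Clear $z_1,\dots,z_m$, refresh the four free crowds, and execute

```
for t1 do { poll(Y1) or { inc(z1); poll(X); poll(X) } };
for t1 do { poll(Y2) or { inc(z2); poll(X); for t2 do poll(X) } };
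for t1 do { poll(Y3) or { inc(z3); poll(X); for t2 do for t3 do poll(X) } }
```

**Phase 3.** Choose one of two branches. In the first, poll any one of the free crowds and go to $\mathsf{alarm}$. In the second, run $M$ on $z_1,\dots,z_m$ using `inc`, `dec` and `zero`, and go to $\mathsf{ok}$ if it accepts.

Fix a population and an arbitrary store for it.

*Case 1: some regular crowd does not have nominal size.* Let $c$ be the first such crowd. The tests on $c$ and on earlier crowds use only scratch crowds that precede $c$. So these tests are exact by Lemma 6(b). The tests on the crowds $r_i$ are exact without any assumption.

If $c$ is too small, no execution passes its first test, and $\mathsf{ok}$ is unreachable. If $c$ is too large, $\mathsf{alarm}$ is reachable. Both conclusions hold for every store.

*Case 2: all regular crowds have nominal size.* Phase 1 can be completed and cannot raise the alarm. All counter operations are exact by Lemma 6.

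Let $f\in\mathbb N^4$ list the sizes of $X,Y_1,Y_2,Y_3$. An execution of Phase 2 chooses values $a\in[0,B]^3$ for $z_1,z_2,z_3$. The numbers of polls it applies to the free crowds are
$$v(a)=\bigl(\mathrm{val}(a)+a_1+a_2+a_3,\ B-a_1,\ B-a_2,\ B-a_3\bigr).$$
The free crowds are refreshed only once, before all these polls. Therefore, from every store:

* $\mathsf{ok}$ is reachable exactly when $f\ge v(a)$ for some $B$-accepted $a$;
* $\mathsf{alarm}$ is reachable exactly when $f\ge v(a)$ and $f\ne v(a)$ for some $a\in[0,B]^3$.

The vectors $v(a)$ are pairwise incomparable. Indeed, suppose $v(a)\le v(a')$. The last three coordinates give $a'\le a$. The first coordinate is strictly increasing in each $a_j$, so $a'=a$.

Let $G$ consist of the populations in which all regular crowds have nominal size and $f=v(a)$ for some $B$-accepted $a$. Incomparability gives (C1), and the two cases give (C2). The regular crowds have $k+2\sum_{i<k}b_i+(m+3)B$ members in total, and the coordinates of $v(a)$ sum to $3B+\mathrm{val}(a)$. So the program realises $E$.

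For the last statement, add one crowd that no instruction mentions. The program then certifies $G\times\mathbb N$. ∎

## 5. Upper bounds

The EXPSPACE upper bound on the sign of the cut-off in Theorem 1 is due to [1, 2]. This section gives the sharper bound needed for Theorem 2 and covers the objectives of Theorem 4. The method is Rackoff's [7]. Related structural bounds for systems with the copycat property appear in [9, 10].

The first lemma is the refinement of Rackoff's bound by Künnemann et al. [8]. We include its proof in the form we need.

**Lemma 8.** Consider a system with $s$ control states and $n$ counters over $\mathbb N$. Each transition is guarded by lower bounds of at most $2$ on the counters, and changes each counter by at most $1$. If a set of control states is reachable from a configuration, then it is reachable in fewer than $(6s)^{2^n}$ steps.

**Proof.** Define $\pi_j=s\cdot j!\cdot\lambda_1\cdots\lambda_j$ and $\lambda_{j+1}=2\pi_j$, starting with $\pi_0=s$. We show by induction that, with $j$ counters, fewer than $\lambda_{j+1}$ steps suffice. This is clear for $j=0$.

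Call a configuration *thin* if, for every $i\le j$, its $i$-th smallest counter is below $\lambda_i$. There are at most $\pi_j$ thin configurations. So a shortest run either has fewer than $\pi_j$ steps, or meets a configuration that is not thin within $\pi_j$ steps.

In such a configuration there is an $i$ such that all counters except the $i-1$ smallest are at least $\lambda_i$. Ignore these large counters. By induction, the target can then be reached in fewer than $\lambda_i$ steps. The ignored counters are at least $2$ before each of these steps, so the run is valid. The total length is below $\pi_j+\lambda_i\le2\pi_j$.

Finally, $\pi_j=2j\pi_{j-1}^2$ gives $2(j+3)\pi_j\le\bigl(2(j+2)\pi_{j-1}\bigr)^2$. Hence $2\pi_n\le(6s)^{2^n}$. ∎

Let $n=|Q|$ and $b\ge1$. Call a set $S$ of configurations *$b$-stable* if adding a process to a state that already holds at least $b$ processes never changes membership in $S$. Boolean combinations of $b$-stable sets are $b$-stable.

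Let $\mathrm{Pre}^*(S)$ be the set of configurations from which $S$ is reachable. For $F\subseteq Q$, let $\mathrm{Pre}^*_F(S)$ be the set of those with a run to $S$ in which every configuration has a process in $F$. Configurations are nonempty, so $\mathrm{Pre}^*=\mathrm{Pre}^*_Q$.

**Lemma 9.** Let $S$ be $b$-stable. In the register semantics, $\mathrm{Pre}^*_F(S)$ is $b'$-stable for some $b'\le(2b|D|)^{2^{O(n)}}$. In the broadcast semantics, the same holds for $\mathrm{Pre}^*(S)$.

**Proof.** We begin with the register semantics. Put
$$s=|D|\,2^n(nb+1)^n,\qquad \Lambda=(6s)^{2^n},\qquad b'=nb+\Lambda .$$
Take a run from $(\mu,d)$ to $(\mu',d')\in S$ along which $F$ is always occupied. Let $H=\{q:\mu'(q)\ge b\}$. We show that a process can be added to a state $p$ if $\mu(p)\ge b'$, and removed from it if $\mu(p)>b'$, without leaving $\mathrm{Pre}^*_F(S)$.

*Adding a process.* Fewer than $nb$ processes end outside $H$. So some process that starts in $p$ ends in $H$. Add a copy that repeats each of its steps immediately. The new run keeps $F$ occupied, and it ends in $S$ by stability.

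*Removing a process.* For each state $q$, choose $\kappa'(q)=\min(\mu'(q),b)$ of the processes that end in $q$, and call them *tracked*. There are at most $nb$ tracked processes, and all untracked processes end in $H$.

We define a counter system. Its counters $u\in\mathbb N^Q$ count the untracked processes. Its control state consists of the register value, the multiset $\kappa$ of states of the tracked processes, and a set $A\subseteq Q$. Initially $A=\mathrm{supp}(u)$. Only control states in which $\mathrm{supp}(\kappa)\cup A$ meets $F$ are allowed.

Tracked processes move as in the protocol. An untracked process can take a protocol transition from $q$ to $q'$ only if $q\in A$. This updates $u$ and the register as usual, and does one of two things:

* it replaces $A$ by $(A\setminus\{q\})\cup\{q'\}$, with guard $u(q)\ge1$; or
* it replaces $A$ by $A\cup\{q'\}$, with guard $u(q)\ge2$.

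Thus $A\subseteq\mathrm{supp}(u)$ always holds. The target control states are the triples $(d',\kappa',A)$ with $A\subseteq H$. The given run reaches the target, keeping $A=\mathrm{supp}(u)$ throughout.

*Claim.* If the counter system reaches the target from $(d,\kappa,\mathrm{supp}(u))$ with counters $u$, then $(\kappa+u,d)\in\mathrm{Pre}^*_F(S)$.

View the counter run as a protocol run. For each $q\notin H$ that ever belongs to $A$, consider the last step that removes $q$ from $A$. No later step moves an untracked process into or out of $q$. Immediately after that step, let all untracked processes still in $q$ repeat it.

These repetitions leave the register unchanged. They empty a state that is not used again, and they add processes only to a state currently in $A$. So all later steps remain possible. The states of the current set $A$ remain occupied, and hence so does $F$.

A state that never belongs to $A$ never holds an untracked process. So at the end all untracked processes are in $H$. The final configuration agrees with $(\mu',d')$ when counts are capped at $b$, and therefore lies in $S$. This proves the claim.

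The counter system has at most $s$ control states. By Lemma 8, it reaches the target in fewer than $\Lambda$ steps. If $\mu(p)>b'$, then initially $u(p)>\Lambda$. Decreasing $u(p)$ by one preserves both the support of $u$ and the validity of this short run. The claim now gives the result.

*Broadcast semantics.* We use a version of the translation in [2]. Add a new value $\#$ and a frozen copy $\hat q$ of each state $q$. Redirect every transition to the frozen copy of its target, and add transitions $\hat q\xrightarrow{W(\#)}q$.

For $\mu,\mu'\in\mathbb N^Q$, there is a broadcast run from $\mu$ to $\mu'$ exactly when the new protocol has a register run from $(\mu,\#)$ to $(\mu',\#)$. For the forward direction, unfreeze all participants after each broadcast. For the converse, identify $\hat q$ with $q$. Between a write of $a\ne\#$ and the next write, nobody unfreezes. So the writer and the readers are distinct processes, and together they perform one broadcast step.

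Now apply the register case to the $b$-stable set of configurations $(\mu',\#)$ with $\mu'\in S$ and no frozen process. ∎

**Proposition 10.** Consider reachability of $q_f$, or an objective from Theorem 4. Let $\theta\ge1$ bound the constants in the objective. There is a cut-off of size at most $(2\theta|D|)^{2^{O(n)}}$. For a given $N$, failure can be decided in nondeterministic space $\mathrm{poly}\cdot\log(N+1)$, where the polynomial is in the size of the protocol and the objective.

**Proof.** Almost every run of a finite Markov chain enters a bottom strongly connected component and visits all its configurations infinitely often.

Given a limit objective, replace each statement "$\varphi$ holds infinitely often" by the set $\mathrm{Pre}^*(\varphi)$, and evaluate the Boolean combination. Call the resulting set $C$. A bottom component lies inside $C$ if the runs that visit all its configurations infinitely often satisfy the objective. Otherwise it is disjoint from $C$. Hence the objective has probability below $1$ exactly from the configurations in
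$$\mathrm{Pre}^*\bigl(\overline{\mathrm{Pre}^*(C)}\bigr),$$
where the bar denotes complement.

Reachability of $q_f$ becomes a limit objective once the transitions leaving $q_f$ are deleted.

For synchronisation, let $Z$ be the set of configurations with all processes in $q_f$. The probability is below $1$ exactly from the configurations in
$$\mathrm{Pre}^*_{Q\setminus\{q_f\}}\bigl(\overline{\mathrm{Pre}^*(Z)}\bigr).$$

Each of these expressions has at most three nested predecessor operators over $\theta$-stable sets. By Lemma 9, it defines a $b$-stable set with $b\le(2\theta|D|)^{2^{O(n)}}$. So the answer for the initial configuration is the same for all $N\ge b$.

For fixed $N$, a configuration takes $O(n\log(N+1)+\log|D|)$ bits. The expressions can be evaluated by nested graph searches, since nondeterministic space is closed under complement (the Immerman–Szelepcsényi theorem). ∎

## 6. Proofs of the main theorems

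We use the classical simulation of tapes by counters [11], in the following form. Take a fixed nondeterministic Turing machine that uses at most $\ell\,2^k$ bits of work tape on a given input. It can be simulated on that input by a counter machine with $O(\ell)$ counters, all bounded by $2^{2^k}$. The counter machine can be built in time polynomial in $\ell$, $k$ and the input length.

To obtain this form, cut the tape into blocks of $2^k$ bits and keep each block in one counter. The block under the head is split into two stacks, operated by doubling and halving. Further counters hold the head's offset and the block length $2^k$, which is computed by $k$ doublings. The finite control holds the input, the input head position and the index of the current block.

### Proof of Theorems 1 and 4

Proposition 10 gives a doubly exponential cut-off $b$. It also lets us decide failure for $N=b$, or for each $N\le b$ in turn, in nondeterministic exponential space. Savitch's theorem gives membership in EXPSPACE.

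For hardness, fix a language in EXPSPACE and an input $w$. The simulation above gives, in polynomial time, a number $k$ in unary and a counter machine $M$ that $b_k$-accepts $(0,0,0)$ exactly when $w$ is in the language. Make $M$ begin by testing its three inputs for zero, so that it accepts nothing else.

By Propositions 7 and 5, we can build in polynomial time a protocol $P$ such that, in both semantics,
$$\mathrm{Fail}(P)=\begin{cases}[T(k,m),\infty)&\text{if $w$ is in the language,}\\ \emptyset&\text{otherwise.}\end{cases}$$
Since EXPSPACE is closed under complement, Theorem 1 follows.

By the last sentence of Proposition 5, the following events have the same probability in this protocol:

* some process visits $q_f$;
* $q_f$ is occupied infinitely often;
* at some moment all processes are in $q_f$;
* from some moment on, all processes are in $q_f$.

This gives the hardness in Theorem 4. ∎

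### Proof of Theorem 2

Let $M$ be the fixed three-counter machine that accepts only $(0,0,0)$. Put $N_k=T(k,3)$, which exceeds $2^{2^k}$ by (1).

Propositions 7 and 5 give protocols with $O(k+1)$ states and values whose failure sets are $\{N_k\}$ and $[N_k,\infty)$. The first has tight positive cut-off $N_k+1$. The second has tight negative cut-off $N_k$. This gives the lower bounds $2^{2^{\Omega(n)}}$.

Proposition 10 gives the upper bound $(2n)^{2^{O(n)}}=2^{2^{O(n)}}$. ∎

### Proof of Theorem 3

Proposition 10 shows that (a) implies (b), after enlarging the polynomial.

Assume (b). Fix $w$ and write $g=g(|w|)$. Let $m=C(g+1)$, where the constant $C\ge3$ is chosen below, and write $T_k=T(k,m)$.

Let $k_0$ be least with $b_{k_0}\ge2(m+9)$. Then $b_{k_0}\le4(m+9)^2$, so (1) gives
$$g\le T_{k_0}\le4(m+9)^3 .$$
Let $K=\max(k_0,g)$. Then $T_K>2^{2^g}$.

Fix $k\in[k_0,K]$ and put $B=b_k$. Since $m+9\le B/2$, inequality (1) gives
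$$T_{k+1}\le(m+9)(B^2+1)\le B^3,\qquad T_k+\mathrm{val}(a)\le B^4\quad\text{for all }a\in[0,B]^3 .$$
The function $\mathrm{val}$ takes every value in $[0,B^3]$. So the set
$$I_k=\{T_k+\mathrm{val}(a):a\in[0,B]^3\}$$
contains $[T_k,T_{k+1}]$. Its elements have $O(2^k)$ bits, with an absolute implied constant.

Build a counter machine that converts its input $a$ to binary by repeated halving, computes $N=T_k+\mathrm{val}(a)$ on a simulated tape, and runs the Turing machine of (b) on $(w,N)$. The values $w$, $k$ and $m$ are built into its control.

The simulated tape has $O((g+1)2^k)$ bits. The implied constant does not depend on $C$, because $m\le B$. So $O(g+1)$ counters bounded by $B$ suffice. Choose $C$ so that this number is at most $m$, and pad with unused counters. The machine can be built in time polynomial in $|w|$. By Proposition 7, we obtain a program that realises $F_w\cap I_k$.

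Take these programs for all $k\in[k_0,K]$. If $F_w$ contains all numbers from $2^{2^g}$ on, also take a program that realises $[T_K,\infty)$, again from Proposition 7. Otherwise $F_w$ has no element in that interval.

The union of the realised sets is exactly $F_w\cap[T_{k_0},\infty)$. Proposition 5 turns these polynomially many programs into one protocol with this failure set. Since $T_{k_0}$ is polynomially bounded in $|w|$, statement (a) follows. ∎
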